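\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ov}{\overline}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title[Quasiconformal groups of small dilatation]{Finitely generated quasiconformal groups of small dilatation need not be linear}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $n\geq 3$ and every $K>1$, we construct a finitely generated, torsion-free, discrete $K$-quasiconformal group of the $n$-sphere which is not Hopfian. No subgroup of finite index in it is isomorphic to a M\"obius group of any dimension.
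\end{abstract}

\maketitle

\section{Introduction}

A quasiconformal map may turn infinitesimal balls into ellipsoids, provided that their eccentricity stays bounded. Composition tends to make the ellipsoids thinner. The map $(x,y)\mapsto(x,1.01\,y)$ is almost conformal, for example, but its powers obey no common bound. It is therefore a strong requirement that one bound should serve for a whole group. A group of homeomorphisms of $S^n$ is a {\em $K$-quasiconformal group} if all its elements are $K$-quasiconformal, and a {\em quasiconformal group} if this holds for some $K$. It is {\em discrete} if it is so in the topology of uniform convergence. M\"obius groups and their quasiconformal conjugates are the obvious examples, and Gehring and Palka \cite{GP} asked whether there are any others. Sullivan and Tukia showed that on the two-sphere there are none.

\begin{thm}[\cite{Su, Tu1}]\label{t;ST}
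Every quasiconformal group of $S^2$ is quasiconformally conjugate to a M\"obius group.
\end{thm}

The proof finds an invariant measurable conformal structure and straightens it by the measurable Riemann mapping theorem. The first step works in every dimension \cite{Tu3}. The second does not, and examples of Tukia, Martin and McKemie show that the theorem fails in higher dimensions, however small the dilatation is.

\begin{thm}[\cite{Tu2, Ma, Mc}]\label{t;Mc}
For every $n\geq 3$ and $K>1$, there is a $K$-quasiconformal group of $S^n$ which is not quasiconformally conjugate to a M\"obius group.
\end{thm}

These examples come from groups of translations along the product of a non-rectifiable curve with a linear space, and the obstruction is a metric one. Freedman and Skora \cite{FS} found discrete quasiconformal groups of $S^3$ which are not even topologically conjugate to M\"obius groups. Algebraic obstructions were found by Isachenko \cite{Is} and by Doinikov \cite{Do}, who gave an explicit quasiconformal group of $S^3$ that does not embed in the M\"obius group of $S^3$. In the positive direction, Bonfert-Taylor and Martin \cite{BM1, BM2} developed a theory of discrete groups with dilatation close to $1$. They showed that such a group is isomorphic to a M\"obius group under suitable algebraic assumptions.

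\medskip

This leaves the question of how much of Theorem \ref{t;ST} follows from small dilatation alone. Is there a constant $K_0(n)>1$ such that every finitely generated discrete $K_0(n)$-quasiconformal group of $S^n$ is isomorphic to a M\"obius group, at least if one excludes torsion, passes to a subgroup of finite index and allows a sphere of larger dimension? To our knowledge this has been open in every dimension $n\geq 3$. We show that the answer is negative. Recall that a group is {\em Hopfian} if each of its surjective endomorphisms is injective.

\begin{thm}\label{t;main}
Let $n\geq 3$ and $K>1$.
\begin{itemize}
\item[(i)] There is a finitely generated, torsion-free, discrete $K$-quasiconformal group of $S^n$ which is not Hopfian. It is not residually finite, and none of its subgroups of finite index is isomorphic to a linear group over any field, or to a M\"obius group of any dimension.
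\item[(ii)] There are $2^{\aleph_0}$ pairwise non-isomorphic finitely generated, torsion-free, discrete $K$-quasiconformal groups of $S^n$ which are not residually finite. One of them is recursively presented and has unsolvable word problem.
\item[(iii)] For every $N$, there is a torsion-free, word hyperbolic, discrete $K$-quasiconformal group of $S^n$ which has no faithful linear representation of degree $N$ over any field.
\end{itemize}
All these groups preserve orientation and act properly discontinuously on a non-empty open set.
\end{thm}

The condition $n\geq 3$ cannot be dropped, by Theorem \ref{t;ST}. We know of no earlier example of a finitely generated discrete quasiconformal group of $S^3$ which is not linear, whatever the dilatation. The group in (i) is not finitely presented. Part (iii) shows that the question still has a negative answer for finitely presented groups if the dimension of the M\"obius group is bounded in advance.

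Our groups are doubles of the fibre group of a hyperbolic $3$-manifold. The use of fibre groups to produce infinitely presented discrete groups goes back to Kapovich and Potyagailo \cite{KP} and to Bowditch and Mess \cite{BoM}. Kapovich \cite{Ka} used such groups to show that Selberg's lemma fails for Hadamard manifolds with curvature close to $-1$. The difficulty in our setting is to make the doubles act on the standard sphere with a uniform bound on the dilatation. For this we prove a combination theorem of Klein--Maskit type (cf. \cite{Mas}), in which a reflection in a round sphere is replaced by an almost conformal involution. In long words the errors of this involution add up. We remove them, one generation at a time, by the corrugations of Nash and Kuiper \cite{Na, Ku}, in the quadratic form used by Lewicka and Pakzad \cite{LP}. A related use of corrugations on successive scales appears in the snowflake embeddings of David and Toro \cite{DT}.


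\section{Quasiconformal maps and corrugations}

This section collects the analytic tools. We write $|\cdot|$ for Euclidean and operator norms. The letters $C$ and $c$ denote positive constants which depend only on $n$ and may change from line to line. Any further dependence is displayed.

\subsection{The distortion tensor}
Let $S^n=\RR^n\cup\{\infty\}$. A homeomorphism $f$ of $S^n$ is {\em $K$-quasiconformal} if, away from $\infty$ and $f^{-1}(\infty)$, it is of class $W^{1,n}_{\rm loc}$ and
$$K^{-1}|Df|^n\leq|\det Df|\leq K\min_{|\xi|=1}|Df\,\xi|^n\quad\mbox{almost everywhere}.$$
It need not preserve orientation. We use the following standard facts from \cite{Va}. Quasiconformal homeomorphisms form a group, which contains the bi-Lipschitz homeomorphisms of $\RR^n$ extended by $\infty\mapsto\infty$. They preserve null sets and have an invertible differential almost everywhere. If $f$ is quasiconformal and $|Df|\,|Df^{-1}\circ f|\leq\Theta$ almost everywhere, then $f$ is $\Theta^{n-1}$-quasiconformal. We call $|Df|\,|Df^{-1}\circ f|$ the {\em linear dilatation} of $f$.

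\begin{prop}[\S\S 19--21 and 37 of \cite{Va}]\label{p;normal}
If a sequence of $K$-quasiconformal homeomorphisms of $S^n$ converges pointwise on a dense set to an injective map, then it converges uniformly to a $K$-quasiconformal homeomorphism.
\end{prop}

Let $\mu$ be a field of positive symmetric matrices of determinant $1$, and let $f$ be a local diffeomorphism. We put
$$f^*\mu=|\det Df|^{-2/n}\,(Df)^T(\mu\circ f)\,Df,\qquad \mu_f=f^*I.$$
We call $\mu_f$ the {\em distortion tensor} of $f$. It satisfies $\mu_{k\circ f}=f^*\mu_k$. If $|\mu_f-I|\leq\epsilon<1$, then the linear dilatation of $f$ is at most $((1+\epsilon)/(1-\epsilon))^{1/2}$.

\subsection{A covariant distance function}
We write points of $\RR^n$ as $p=(x,z)\in\RR^{n-1}\times\RR$. Let $\HH=\{z>0\}$ be hyperbolic $n$-space, with distance $\dist$ and ideal boundary $\partial\HH=\{z=0\}\cup\{\infty\}$. Let $\sigma(x,z)=(x,-z)$ and $\HH^-=\sigma\HH$. We regard an isometry $g$ of $\HH$ as a M\"obius transformation of $S^n$. It commutes with $\sigma$, and
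\begin{equation}\label{e;mob}
|gp-gy|^2=|Dg(p)|\,|Dg(y)|\,|p-y|^2,\qquad z(gp)=|Dg(p)|\,z(p).
\end{equation}
Moreover $g$ is either a similarity, or an inversion centred on $\{z=0\}$ followed by a similarity. Hence the orthogonal matrix $O_g=Dg/|Dg|$ satisfies
\begin{equation}\label{e;rot}
|DO_g|\leq C/z\quad\mbox{on }\HH.
\end{equation}

For a closed set $\Lambda\subset\partial\HH$ with at least two points, $\CH(\Lambda)$ denotes its closed convex hull in $\HH$. We now fix such a set with $\infty\in\Lambda\neq\partial\HH$. {\em No constant below depends on $\Lambda$.} Put
$$\Omega=S^n\setminus\Lambda,\qquad \Omega_0=\{x:(x,0)\in\Omega\}.$$
Let $d(p)$ be the Euclidean distance from $p$ to $\Lambda\setminus\{\infty\}$, and write $d(x)=d(x,0)$. Thus $d(p)^2=d(x)^2+z^2$. A segment $[p,p']$ which meets $\Lambda$ has length at least $d(p)+d(p')$. This gives the following remark.
\begin{equation}\label{e;lip}
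\begin{minipage}{0.85\textwidth}
If a smooth map $V:\Omega\to\RR^n$ satisfies $|V|\leq\ell d$ and $|DV|\leq\ell$, then its extension by zero is $\ell$-Lipschitz on $\RR^n$.
\end{minipage}
\end{equation}

\begin{lem}\label{l;rho}
There is a smooth function $\varrho$ on $\Omega$ such that
$$cd\leq\varrho\leq Cd,\qquad |D^l\varrho|\leq C(l)\,d^{1-l}\quad(l\geq1),$$
and $\varrho(gp)=|Dg(p)|\,\varrho(p)$ for every isometry $g$ of $\HH$ which preserves $\Lambda$.
\end{lem}

\begin{proof}
Let $\mathcal N$ be the hyperbolic $1$-neighbourhood of $\CH(\Lambda)$. For $y=(x',z')\in\mathcal N$ and $p=(x,z)\in\Omega$, put
$$q(y,p)=\tfrac12\left(|p-y|^2+|p-\sigma y|^2\right)=|x-x'|^2+z^2+z'^2,\qquad
\mathcal I(p)=\int_{\mathcal N}q(y,p)^{-n}\,dy,$$
where $dy$ is Lebesgue measure. Let $\varrho=\mathcal I^{-1/n}$. The transformation rule follows from \eqref{e;mob} by a change of variables.

The open half-ball of radius $d(x')$ about $(x',0)$ does not meet $\CH(\Lambda)$. Hence $d(x')\leq z'$ on $\CH(\Lambda)$, and $d(y)\leq Cz'$ on $\mathcal N$. It follows that $q(y,p)\geq c\,(|p-y|^2+d(p)^2)$. Since $|D_p^l(q^{-n})|\leq C(l)\,q^{-n-l/2}$, integration gives $|D^l\mathcal I|\leq C(l)\,d^{-n-l}$ for $l\geq0$.

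For a lower bound, let $(x_0,0)$ be a point of $\Lambda$ nearest to $p$. The point $(x_0,d(p))$ lies in $\CH(\Lambda)$, because $\infty\in\Lambda$. The hyperbolic unit ball about it has Lebesgue measure at least $c\,d(p)^n$, and $q(\cdot,p)\leq Cd(p)^2$ on it. Thus $\mathcal I\geq cd^{-n}$, and the estimates for $\varrho$ follow.
\end{proof}

The function $u=z/\varrho$ on $\Omega$ is invariant under the isometries which preserve $\Lambda$, and
\begin{equation}\label{e;u}
c|z|/d\leq|u|\leq C|z|/d,\qquad |Du|\leq C/d,\qquad |D^2u|\leq C/d^2.
\end{equation}
We put
$$U(\alpha)=\{p\in\Omega:|u(p)|<\alpha\}.$$
This is a thin conical neighbourhood of $\Omega_0\times\{0\}$. We fix $\alpha_0=\alpha_0(n)\leq 1/4$ so small that $\alpha_0|\nabla\varrho|\leq1/2$ on $\Omega$ and $|z|\leq d/2$ on $U(\alpha_0)$. For $p=(x,z)\in U(\alpha_0)$, we then have $x\in\Omega_0$ and $d(x)\leq d(p)\leq2d(x)$.

\subsection{Corrugations}
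Let $0<\kappa\leq1/10$. We need a Whitney cover of $\Omega_0$. Choose a maximal family of disjoint balls $B(x_i,\kappa d(x_i)/10)$ with $x_i\in\Omega_0$, and put $B_i=B(x_i,\kappa d(x_i))$. The balls with the same centres and half the radii of the $B_i$ cover $\Omega_0$, and each $B_i$ meets at most $C$ of the others. Hence the $B_i$ fall into at most $C$ families of pairwise disjoint balls, and there are functions $\chi_i\in C_0^\infty(B_i)$ with
$$\sum_i\chi_i^2=1\ \mbox{ on }\Omega_0,\qquad |D^l\chi_i|\leq C(l,\kappa)\,d^{-l}.$$
For $\varphi:\Omega_0\to\RR$ and $w:\Omega_0\to\RR^{n-1}$, put
$$Q(\varphi,w)=\nabla\varphi\,(\nabla\varphi)^T+Dw+(Dw)^T.$$
The next lemma is one stage of the Nash--Kuiper scheme for this operator (cf. \cite{LP}). We give the proof because the uniformity of the constants is essential.

\begin{lem}\label{l;corr}
Let $E_i$ be symmetric matrices of size $n-1$ with $|E_i|\leq1$. Then there are smooth $\varphi$ and $w$ on $\Omega_0$ such that
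\begin{itemize}
\item[(a)] $\left|Q(\varphi,w)+\sum_i\chi_i^2E_i-I\right|\leq\kappa$,
\item[(b)] $|\varphi|+|w|\leq\kappa d$ and $|D\varphi|+|Dw|\leq C$,
\item[(c)] $|D^l\varphi|+|D^lw|\leq C(l,\kappa)\,d^{1-l}$ for every $l\geq2$.
\end{itemize}
\end{lem}

\begin{proof}
By the spectral theorem, $I-E_i$ is a sum of $n-1$ matrices $\xi\xi^T$ with $|\xi|^2\leq2$. Therefore $I-\sum\chi_i^2E_i$ is a sum of $N_0\leq C$ fields of the form $\sum\chi_i^2\,\xi_i\xi_i^T$, in each of which $i$ runs through one family of disjoint balls. Starting from $\varphi=0$ and $w=0$, we add these fields to $Q(\varphi,w)$ one at a time.

Suppose that the current pair has first derivatives bounded by $C$ and satisfies (c). Let $\lambda\geq1$. On a ball $B_i$ of the next family, put $r=d(x_i)$, $\theta=\lambda\,\xi_i\cdot x/r$ and
$$f=\frac{\sqrt2\,r}{\lambda}\,\chi_i\sin\theta,\qquad q=-\frac{r}{4\lambda}\,\chi_i^2\sin(2\theta)\,\xi_i.$$
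Put $f=0$ and $q=0$ outside these balls, and let
$$\tilde\varphi=\varphi+f,\qquad \tilde w=w-f\,\nabla\varphi+q.$$
Below, the constants in $O(1/\lambda)$ depend only on $n$ and $\kappa$. On $B_i$ we have
$$\nabla f=\sqrt2\,\chi_i\cos\theta\;\xi_i+O(1/\lambda),\qquad Dq=-\tfrac12\chi_i^2\cos(2\theta)\,\xi_i\xi_i^T+O(1/\lambda),$$
and $fD^2\varphi=O(1/\lambda)$. Since $2\cos^2\theta-\cos2\theta=1$, it follows that
\begin{align*}
Q(\tilde\varphi,\tilde w)-Q(\varphi,w)&=\nabla f\,(\nabla f)^T+Dq+(Dq)^T-2fD^2\varphi\\
&=\chi_i^2\,\xi_i\xi_i^T+O(1/\lambda).
\end{align*}
In addition,
\begin{gather*}
|\tilde\varphi-\varphi|+|\tilde w-w|\leq O(1/\lambda)\,d,\\
|D\tilde\varphi-D\varphi|+|D\tilde w-Dw|\leq3+2|\nabla\varphi|+O(1/\lambda).
\end{gather*}
Choose $\lambda$, depending only on $n$, $\kappa$ and the number of the step, so that these three terms $O(1/\lambda)$ are at most $\kappa/N_0$. The new pair again has first derivatives bounded in terms of $n$ and satisfies (c). After $N_0$ steps, (a) and (b) hold.
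\end{proof}


\section{Proof of Theorem \ref{t;main}}

We derive the theorem from the following combination theorem. Its subgroup $A$ need not be finitely generated, and need not be the full stabilizer of a round sphere.

\begin{prop}\label{p;comb}
For every $n\geq3$ and $K>1$, there is $L=L(n,K)>0$ with the following property. Let $F$ be a discrete group of isometries of $\HH$, let $A$ be a proper subgroup, and let $\Lambda\subset\partial\HH$ be a closed $A$-invariant set with at least two points. Suppose that
\begin{equation}\label{e;sep}
\dist\big(\CH(\Lambda),\,g\,\CH(\Lambda)\big)\geq L\quad\mbox{for every }g\in F\setminus A.
\end{equation}
Then $G=F*_A(A\times\ZZ/2)$ acts faithfully on $S^n$ by $K$-quasiconformal homeomorphisms. On $\HH^-$, the subgroup $F$ acts in the given way, and every element of $G\setminus F$ moves $\HH^-$ off itself.
\end{prop}

The last sentence implies that $G$ acts properly discontinuously on the orbit of $\HH^-$, so that the action is discrete. We first show how the proposition gives Theorem \ref{t;main}, and then prove it.

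\subsection{Doubles of fibre groups}
We use two results of Agol \cite[\S 9]{Ag}. Every closed hyperbolic $3$-manifold has a finite cover which fibres over the circle. In the fundamental group of such a manifold, every finitely generated subgroup is an intersection of subgroups of finite index. Separating convex hulls by means of the second property is a familiar device (cf. \cite{BC}).

\begin{lem}\label{l;fibre}
For every $L>0$, there are a discrete closed surface group $F$ of orientation-preserving isometries of hyperbolic $3$-space $\HH^3$, an automorphism $\vartheta$ of $F$ and an element $b_0\in F$ with the following properties. The elements $b_j=\vartheta^j(b_0)$, $j\in\ZZ$, are a basis of a free subgroup. For every non-empty $J\subset\ZZ$, the group $A_J=\langle b_j:j\in J\rangle$ and its limit set $\Lambda_J$ satisfy \eqref{e;sep}.
\end{lem}

\begin{proof}
Let $\Gamma_0$ be the fundamental group of a closed orientable fibred hyperbolic $3$-manifold, and let $\pi:\Gamma_0\to\ZZ$ have the fibre group as kernel. Choose $a,b\in\Gamma_0\setminus\{1\}$ with $\pi(a)\neq0$ and $\pi(b)=0$. They have no common non-trivial power, so their axes have no common endpoint. After replacing them by powers, we may assume that they freely generate a Schottky group.

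Let $Y_0$ be the Cayley tree of $\langle a,b\rangle$, and let $\iota:Y_0\to\HH^3$ be an equivariant quasi-isometric embedding. By the Morse lemma, the images of subtrees are uniformly quasiconvex. Hence there is $m\geq1$ such that:
\begin{itemize}
\item points at distance $r$ in $Y_0$ have images at distance at least $r/m-m$;
\item if a non-trivial subgroup preserves a subtree, then the convex hull of its limit set lies within distance $m$ of the image of that subtree.
\end{itemize}
Fix an integer $l$ with $l/m-3m\geq L$, and put $H=\langle a^l,b^l\rangle$. The $H$-translates of the segments $[1,a^l]$ and $[1,b^l]$ form a subtree $Y\subset Y_0$. It is the Cayley tree of $H$ with edges of length $l$.

The group $H$ acts cocompactly on the convex hull $\mathcal C$ of its limit set. Therefore the elements $g\in\Gamma_0$ with $\dist(\mathcal C,g\mathcal C)<L$ form finitely many double cosets $HgH$. By Agol's theorem, some subgroup $\Gamma\supset H$ of finite index in $\Gamma_0$ meets none of these double cosets other than $H$. Put $F=\Gamma\cap\ker\pi$, let $\vartheta$ be conjugation by $a^l$, and let $b_0=b^l$. Then $F$ is a closed surface group, and $H\cap F$ is free on the $b_j$. Since $\CH(\Lambda_J)\subset\mathcal C$, the inequality \eqref{e;sep} holds for $g\in F\setminus H$.

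It remains to consider $g\in(H\cap F)\setminus A_J$. The graph $(H\cap F)\backslash Y$ is a line with a loop of length $l$ attached at each integer $j$, and this loop represents $b_j$. Delete the loops with $j\notin J$, and let $Y_J$ be the component containing $1$ of the preimage in $Y$ of the remaining graph. Its stabilizer in $H\cap F$ is $A_J$. Thus $gY_J$ is a different component. A path from $Y_J$ to $gY_J$ must run through a lift of a deleted loop, and so has length at least $l$. The convex hulls are therefore at distance at least $l/m-3m\geq L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t;main}, assuming Proposition \ref{p;comb}]
Apply Lemma \ref{l;fibre} with $L=L(n,K)$, and let $F$ act on $\HH\supset\HH^3$ by Poincar\'e extension. For non-empty $J\subset\ZZ$, consider the double
$$G_J=F*_{A_J}F'=\langle F,F'\mid b_j=b_j'\ \ (j\in J)\rangle,$$
where $F'$ is a second copy of $F$. It is finitely generated and torsion-free. It is the subgroup of index two in $F*_{A_J}(A_J\times\ZZ/2)$ generated by $F$ and its conjugate under the generator of $\ZZ/2$. By Proposition \ref{p;comb}, it is isomorphic to a discrete, orientation-preserving $K$-quasiconformal group of $S^n$ which acts properly discontinuously on a non-empty open set. By the normal form theorem for amalgams,
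\begin{equation}\label{e;iff}
b_j=b_j'\ \mbox{ in }G_J\quad\Longleftrightarrow\quad j\in J.
\end{equation}

(i) Take $J=\{0,1,2,\ldots\}$. Applying $\vartheta$ to both factors defines a surjective endomorphism of $G_J$. It sends the non-trivial element $b_{-1}^{-1}b_{-1}'$ to $b_0^{-1}b_0'=1$. Thus $G_J$ is not Hopfian. By Malcev's theorems \cite{Mal}, finitely generated linear groups are residually finite, and finitely generated residually finite groups are Hopfian. The remaining assertions follow, since residual finiteness passes to finite extensions and the M\"obius group of any sphere is linear.

(ii) Let $\{0,1,2,\ldots\}\subset J\neq\ZZ$. There are only finitely many homomorphisms from $F$ to a given finite group, and $\vartheta$ permutes them. Hence, in any finite quotient of $G_J$, the images of $b_j$ and $b_j'$ are periodic in $j$. They agree for $j\geq0$, and so for all $j$. By \eqref{e;iff}, $G_J$ is not residually finite.

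By \eqref{e;iff} again, the kernels of the maps $F*F'\to G_J$ are distinct. A countable group admits only countably many homomorphisms from $F*F'$, so these $G_J$ fall into $2^{\aleph_0}$ isomorphism classes. If $J$ is recursively enumerable but not recursive, then $G_J$ is recursively presented, and its word problem is unsolvable by \eqref{e;iff}.

(iii) Let $J_m=\{0,\ldots,m\}$. The group $A_{J_m}$ is quasiconvex in the surface group $F$, because it is finitely generated. It is malnormal by \eqref{e;sep}, since the axis of a non-trivial element of $A_{J_m}\cap gA_{J_m}g^{-1}$ lies in both convex hulls. Hence $G_{J_m}$ is word hyperbolic \cite{BF, KM}.

There are a finitely generated commutative ring $R$ and a representation $\Pi:F*F'\to GL_N(R)$ from which every representation of degree $N$ over a field is obtained by a ring homomorphism. Let $\mathfrak a_m\subset R$ be the ideal generated by the entries of $\Pi(b_j)-\Pi(b_j')$ for $0\leq j\leq m$. Since $R$ is Noetherian, $\mathfrak a_m=\mathfrak a_{m+1}$ for some $m$. Every representation of $G_{J_m}$ of degree $N$ then kills the non-trivial element $b_{m+1}^{-1}b_{m+1}'$.
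\end{proof}

\subsection{An almost conformal reflection}
We turn to Proposition \ref{p;comb}. After a conjugation we may assume that $\infty\in\Lambda$. Since $A\neq F$, \eqref{e;sep} gives $\Lambda\neq\partial\HH$, so the notation of Section 2 applies. The generator of $\ZZ/2$ will first act as the reflection in a slightly bent copy of $\partial\HH$, which meets $\partial\HH$ exactly in $\Lambda$.

\begin{lem}\label{l;tau}
For $0<\alpha\leq\alpha_0$, there are a bi-Lipschitz involution $\tau$ of $\RR^n$ and an open set $T\subset\HH$ with the following properties, where $T^*=\tau T$.
\begin{itemize}
\item[(a)] Every element of $A$ commutes with $\tau$ and preserves $T$.
\item[(b)] $S^n$ is the disjoint union of $T$, $T^*$ and their common boundary. This boundary is a null set and contains $\Lambda$.
\item[(c)] $u\geq\alpha$ on $T$. In particular, $T^*$ contains $U(\alpha)$ and $\HH^-$.
\item[(d)] $\tau$ restricts to a diffeomorphism of $\Omega$, on which
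$$|D\tau-\sigma|\leq C\alpha,\qquad |D^2\tau|\leq C/d,\qquad cd\leq d\circ\tau\leq Cd.$$
\end{itemize}
\end{lem}

\begin{proof}
Let $V=\varrho^2\nabla u=\varrho\,e_n-z\nabla\varrho$. This is the gradient of an $A$-invariant function in the $A$-invariant metric $\varrho^{-2}|dp|^2$, so it is $A$-invariant. By Lemma \ref{l;rho} and $|z|\leq d$,
$$|V|\leq Cd,\qquad |DV|\leq C,\qquad |D^2V|\leq C/d.$$
By \eqref{e;lip}, $V$ extends by zero to a Lipschitz vector field on $\RR^n$. Its flow $h_t$ fixes $\Lambda$ pointwise and commutes with $A$. For $|t|\leq1$, Gronwall's inequality shows that $h_t$ is $C$-bi-Lipschitz and that, on $\Omega$,
$$cd\leq d\circ h_t\leq Cd,\qquad |Dh_t-I|\leq C|t|,\qquad |D^2h_t|\leq C/d.$$
Put $h=h_{4\alpha}$, $T=h(\HH)$ and $\tau=h\sigma h^{-1}$. Then (a), (b) and (d) are immediate. Along the flow we have $\dot u=|e_n-u\nabla\varrho|^2$. This is non-negative, and it is at least $1/4$ where $|u|\leq\alpha_0$. Hence $u(p)>0$ implies $u(h(p))\geq\alpha$, which gives (c) and $T\subset\HH$.
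\end{proof}

\begin{lem}\label{l;small}
For $0<\delta<\alpha\leq\alpha_0$, there is $L=L(n,\alpha,\delta)$ with the following property. If $g$ is an isometry of $\HH$ with $\dist(\CH(\Lambda),g\,\CH(\Lambda))\geq L$, then there is a Euclidean ball $B(p,r)$ such that
$$g\ov T\subset\ov B(p,r)\subset\ov B(p,2r)\subset U(\delta).$$
\end{lem}

\begin{proof}
The vertical geodesics over the points of $\Lambda\setminus\{\infty\}$ lie in $\CH(\Lambda)$. The hyperbolic distance from $p\in\HH$ to their union is $\mathrm{arccosh}(d(p)/z(p))$. By Lemma \ref{l;tau}(c) and \eqref{e;u}, $T$ lies in the $R$-neighbourhood of $\CH(\Lambda)$ for some $R=R(n,\alpha)$. Let $\mathcal Y$ be the $R$-neighbourhood of $g\,\CH(\Lambda)$. It is convex and contains $gT$. For $L>R$, we have $z\leq\epsilon d$ on $\mathcal Y$, where $\epsilon=1/\cosh(L-R)$.

Fix $p\in\mathcal Y$. For $p'\in\mathcal Y$, let $y$ be the highest point of the geodesic segment from $p$ to $p'$. This segment is vertical or is an arc of a circle centred on $\{z=0\}$, so its Euclidean diameter is at most $2z(y)$. Hence
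$$z(y)\leq\epsilon d(y)\leq\epsilon\,(d(p)+2z(y)).$$
If $\epsilon\leq1/4$, it follows that $|p-p'|\leq r:=4\epsilon d(p)$. On $\ov B(p,2r)$ we have $|z|\leq9\epsilon d(p)$ and $d\geq(1-8\epsilon)d(p)$. By \eqref{e;u}, this ball lies in $U(\delta)$ when $L$ is large.
\end{proof}

\subsection{Removing the inherited distortion}
The next lemma halves a distortion of size $\eta$ on a very thin cone, at the price of a distortion of size $\sqrt\eta$ on a thicker one. Later generations will live in the thin cone only, so this price is never passed on.

\begin{lem}\label{l;restore}
There are constants $\eta_0>0$ and $C_1\geq1$, depending only on $n$, with the following property. Given $0<\eta\leq\eta_0$, $0<\alpha\leq\alpha_0$ and $M\geq1$, there are $\delta\in(0,\alpha)$ and $M'$, depending only on $n,\eta,\alpha,M$, such that the following holds. Let $\mu$ be a smooth field of positive symmetric matrices of determinant $1$ on $U(\alpha)$ with
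$$|\mu-I|\leq\eta,\qquad |D\mu|\leq M/d.$$
Then there is a bi-Lipschitz homeomorphism $\psi$ of $\RR^n$, equal to the identity outside $U(\alpha)$ and restricting to a diffeomorphism of $\Omega$, such that $\nu=\psi^*\mu$ satisfies
\begin{itemize}
\item[(a)] $|\nu-I|\leq C_1\sqrt\eta$ on $U(\alpha)$,
\item[(b)] $|\nu-I|\leq\eta/2$ and $|D\nu|\leq M'/d$ on $U(\delta)$.
\end{itemize}
\end{lem}

\begin{proof}
Call a constant {\em uniform} if it depends only on $n,\eta,\alpha,M$. Put $s=\sqrt\eta$ and write $\mu=I+s^2E$, so that $|E|\leq1$. Choose a uniform $\kappa\leq\min\{s,\alpha,1/10\}$ so small that, for every $x\in\Omega_0$,
\begin{equation}\label{e;osc}
\ov B\big((x,0),2\kappa d(x)\big)\subset U(\alpha)\quad\mbox{and}\quad|E-E(x,0)|\leq s\ \mbox{ on this ball}.
\end{equation}
With the partition of unity for this $\kappa$, put
$$\bar E(x)=\sum_i\chi_i(x)^2E(x_i,0)=\begin{pmatrix}E_{11}&E_{12}\\E_{12}^T&E_{22}\end{pmatrix},$$
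where $E_{11}$ has size $n-1$. Then $|\bar E|\leq1$ and $|D^l\bar E|\leq C(l,\kappa)d^{-l}$. If $x\in B_i$, then $|x-x_i|\leq2\kappa d(x)$. Hence $|\bar E(x)-E(x,0)|\leq s$ by \eqref{e;osc}.

Apply Lemma \ref{l;corr} to the upper left blocks of the matrices $E(x_i,0)$. It gives $\varphi$ and $w$ with $|Q(\varphi,w)+E_{11}-I|\leq s$. Define $Y,Z:\Omega_0\to\RR^{n-1}\times\RR$ by
$$Y=\big(s^2w,\ s\varphi\big),\qquad Z=\Big(-s\nabla\varphi-s^2E_{12},\ \tfrac12s^2\big(1-E_{22}-|\nabla\varphi|^2\big)\Big).$$
They satisfy
$$|Y|\leq s\kappa d,\qquad |DY|+|Z|\leq Cs,\qquad d\,|D^2Y|+d\,|DZ|+d^2|D^2Z|\leq C(\kappa).$$
Fix a smooth function $\zeta:\RR\to[0,1]$ which is supported in $(-1/2,1/2)$ and equals $1$ near $0$. For $0<\beta\leq\alpha$ and $p=(x,z)\in U(\alpha)$, put
$$\psi(p)=p+\zeta\big(u(p)/\alpha\big)\,Y(x)+\zeta\big(u(p)/\beta\big)\,z\,Z(x),$$
and put $\psi(p)=p$ elsewhere. By \eqref{e;u}, the derivative of the second term is bounded by $Cs+Cs\kappa/\alpha\leq Cs$. On the support of the third term we have $|z|\leq C\beta d$, so its derivative is bounded by $Cs+C(\kappa)\beta$. We fix a uniform $\beta$ so small that, on $\Omega$,
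$$|\psi-\id|\leq Csd,\qquad |D\psi-I|\leq Cs.$$
Also $d\,|D^2\psi|$ is bounded by a uniform constant.

If $\eta_0$ is small, then \eqref{e;lip} shows that $\psi-\id$ is $\frac12$-Lipschitz on $\RR^n$. So $\psi$ is a $2$-bi-Lipschitz homeomorphism. It fixes $\Lambda$ pointwise, restricts to a diffeomorphism of $\Omega$, and maps $U(\alpha)$ onto itself. Now (a) follows. Since $d\circ\psi\geq d/2$, we also have $|D\nu|\leq M'/d$ on $U(\alpha)$ with a uniform $M'$.

On $\{z=0\}$ we have $D\psi=I+sX+s^2W$, where
$$X=\begin{pmatrix}0&-\nabla\varphi\\(\nabla\varphi)^T&0\end{pmatrix},\qquad
W=\begin{pmatrix}Dw&-E_{12}\\0&\frac12(1-E_{22}-|\nabla\varphi|^2)\end{pmatrix}.$$
Here $X$ is skew-symmetric and $|X|+|W|\leq C$. Moreover $|E(\psi(x,0))-\bar E(x)|\leq2s$ by \eqref{e;osc}. Therefore, with error constants depending only on $n$,
\begin{align*}
(D\psi)^T(\mu\circ\psi)\,D\psi&=I+s^2\big(X^TX+W+W^T+\bar E\big)+O(s^3)\\
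&=I+s^2\begin{pmatrix}Q(\varphi,w)+E_{11}&0\\0&1\end{pmatrix}+O(s^3)\\
&=(1+s^2)\,I+O(s^3).
\end{align*}
The scalar factor disappears when the determinant is normalized. Thus $|\nu-I|\leq Cs^3\leq\eta/4$ on $\Omega_0\times\{0\}$, if $\eta_0$ is small.

Finally let $(x,z)\in U(\delta)$. If $\delta\leq c\alpha$, the vertical segment from $(x,0)$ to $(x,z)$ lies in $U(\alpha)$ by \eqref{e;u}, and $\nu$ varies by at most $CM'\delta$ along it. A small uniform $\delta$ gives (b).
\end{proof}

Call a quasiconformal homeomorphism $k$ of $S^n$ {\em admissible} if it maps $T$ diffeomorphically onto a subset of $\RR^n$ and
$$|\mu_k-I|\leq\eta/2,\qquad |D\mu_k|\leq1/z\quad\mbox{on }T.$$
Every element of $F$ is admissible. The next lemma fixes $\eta$, $\alpha$ and $L$, and shows that admissibility reproduces itself.

\begin{lem}\label{l;step}
One can choose $\eta,\alpha,\delta$ and $L$, depending only on $n$ and $K$, so that the following holds under the hypothesis \eqref{e;sep}. The conclusion of Lemma \ref{l;small} holds for every $g\in F\setminus A$. For every admissible $k$, there is a bi-Lipschitz homeomorphism $\psi$ of $\RR^n$, equal to the identity outside $T^*$, such that $\tilde k=k\tau\psi$ has these properties:
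\begin{itemize}
\item[(a)] $\tilde k$ maps $T^*$ diffeomorphically onto a subset of $\RR^n$, with linear dilatation at most $\Theta:=K^{1/(2n-2)}$,
\item[(b)] $\tilde kg$ is admissible for every $g\in F\setminus A$.
\end{itemize}
\end{lem}

\begin{proof}
Take $\eta\leq\eta_0$ so small that $1+C_1\sqrt\eta\leq\Theta^2(1-C_1\sqrt\eta)$. One more smallness condition on $\eta$, depending only on $n$, appears below.

Let $\mu=\mu_{k\tau}=\tau^*\mu_k$ on $T^*$. On $T$ we have $z\geq c\alpha d$. Lemma \ref{l;tau}(d) therefore gives
$$|\mu-I|\leq\eta/2+C\alpha,\qquad |D\mu|\leq C/(\alpha d)\quad\mbox{on }T^*.$$
Choose $\alpha\leq\alpha_0$ so that the first bound is at most $\eta$, and let $M\geq1$ be at least the constant $C/\alpha$ in the second. Lemma \ref{l;restore} provides $\delta$, $M'$ and $\psi$, and we are free to decrease $\delta$. Since $U(\alpha)\subset T^*$, the tensor $\nu=\mu_{\tilde k}$ satisfies $|\nu-I|\leq C_1\sqrt\eta$ on all of $T^*$. This proves (a).

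Let $L$ be given by Lemma \ref{l;small}, and let $g\in F\setminus A$. Then $gT\subset U(\delta)$, and on $T$ we have
$$\mu_{\tilde kg}-I=O_g^T\,(\nu\circ g-I)\,O_g.$$
Hence $|\mu_{\tilde kg}-I|\leq\eta/2$. By \eqref{e;mob}, \eqref{e;rot} and \eqref{e;u}, for $p\in T$,
$$|D\mu_{\tilde kg}(p)|\leq\frac{C\eta}{z(p)}+\frac{M'}{d(gp)}\cdot\frac{z(gp)}{z(p)}\leq\frac{C\eta+CM'\delta}{z(p)}.$$
We require $C\eta\leq1/2$, and we decrease $\delta$ so that $CM'\delta\leq1/2$ before choosing $L$. This proves (b).
\end{proof}

\subsection{Construction of the action}
We now prove Proposition \ref{p;comb} with the constant $L$ of Lemma \ref{l;step}. By Lemma \ref{l;tau}(a), the group $G=F*_A(A\times\langle\tau\rangle)$ acts on $S^n$ by quasiconformal homeomorphisms. We have no uniform bound for their dilatations yet, and we shall correct the action along a tree.

Let $\cT$ be the Bass--Serre tree of the amalgam, with the vertices corresponding to the second factor erased (cf. \cite{Se}). Its vertex set is the countable set $G/F$, and its set of directed edges is $G/A$. The edge $e=\gamma A$ goes from $\gamma F$ to $\gamma\tau F$, and its opposite is $\bar e=\gamma\tau A$. Put $T_e=\gamma T$. By Lemmas \ref{l;tau} and \ref{l;small},
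\begin{equation}\label{e;ping}
T_{\bar e}=S^n\setminus\ov{T_e},\qquad \ov{T_e}\cap\ov{T_{e'}}=\emptyset\quad\mbox{if $e\neq e'$ have the same origin}.
\end{equation}
We root the tree at $o=F$. For a vertex $v\neq o$, put $T_v=T_e$, where $e$ goes from the parent of $v$ to $v$. By \eqref{e;ping}, the sets $T_v$ of siblings have disjoint closures, and $\ov{T_{v'}}\subset T_v$ if $v'$ is a child of $v\neq o$. All the sets $T_v$ lie in $\HH$.

\medskip

We define $\gamma_v\in G$ with $\gamma_vo=v$, and quasiconformal homeomorphisms $k_v$, by induction from $\gamma_o=1$ and $k_o=\id$. Let $v'$ be a child of $v$. Write the edge from $v$ to $v'$ as $\gamma_vgA$ with $g\in F$, and put $\gamma_{v'}=\gamma_vg\tau$. Then $T_{v'}=\gamma_{v'}T^*$, and the edge $\gamma_{v'}A$ leads back to $v$. In particular $g\notin A$ when $v\neq o$. So $k_vg$ is admissible, trivially if $v=o$ and by the previous use of Lemma \ref{l;step} otherwise. Let $\psi_{v'}$ be the map which that lemma gives for $k_vg$, and put
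$$k_{v'}=k_v\,g\,\tau\,\psi_{v'},\qquad \Psi_{v'}=\gamma_{v'}\psi_{v'}\gamma_{v'}^{-1}.$$
The map $\Psi_{v'}$ is the identity outside $T_{v'}$. The maps $f_v=k_v\gamma_v^{-1}$ satisfy
$$f_o=\id,\qquad f_{v'}=f_v\Psi_{v'}.$$

Let $\cS\subset\cT$ be a finite subtree containing $o$. Define $f_\cS$ as the product of the $\Psi_v$ over the vertices $v\neq o$ of $\cS$, with each vertex placed to the left of its descendants. The choice of such an order does not matter, because the factors of incomparable vertices have disjoint supports. Being a finite product, $f_\cS$ is quasiconformal. For $v\in\cS$, let $P_v^\cS$ be the complement of the union of the $T_e$ over the edges $e$ of $\cS$ with origin $v$. These closed sets cover $S^n$, and $P^\cS_v\subset\ov{T_v}$ for $v\neq o$. We claim that
\begin{equation}\label{e;agree}
f_\cS=f_v\quad\mbox{on }P_v^\cS.
\end{equation}
Indeed, order the product so that the path from $o$ to $v$ comes first. The factors along this path multiply to $f_v$. Every other factor belongs to a descendant of $v$ or to a vertex incomparable with $v$, and so fixes $P_v^\cS$ pointwise.

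Let $P_v$ be the complement of the union of the $T_e$ over all edges of $\cT$ with origin $v$. Then $\gamma P_v=P_{\gamma v}$, so the set $\mathcal X=\bigcup_vP_v$ is $G$-invariant. By \eqref{e;agree}, we obtain a well-defined map
$$\Phi:\mathcal X\to S^n,\qquad \Phi=f_v\ \mbox{ on }P_v.$$
It is injective, since it agrees with some homeomorphism $f_\cS$ at any two given points. It is the identity on $P_o$, which contains $S^n\setminus\HH$.

\begin{lem}\label{l;dense}
The set $\Phi(\mathcal X)$ is dense in $S^n$.
\end{lem}

\begin{proof}
Suppose that a ball $B\subset\HH$ misses $\Phi(\mathcal X)$. The sets $S^n\setminus P_o$ and $T_v\setminus P_v$ are the disjoint unions of the open sets $T_{v'}$ over the children $v'$ of $o$ and of $v$, respectively. Also $f_{v'}(T_{v'})=f_v(T_{v'})$ for a child $v'$ of $v$. Since $B$ is connected, induction gives a ray $o,v_1,v_2,\ldots$ such that $B$ lies in all of the decreasing sets
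$$W_j=f_{v_j}(T_{v_j})=k_{v_j}(T^*)\subset\HH.$$
Here $W_{j+1}=k_{v_j}(g_jT)$ for some $g_j\in F\setminus A$.

Let $B(p,r)$ be the ball of Lemma \ref{l;small} for $g_j$. Take a $1/r$-Lipschitz function which equals $1$ on $\ov B(p,r)$ and vanishes outside $B(p,2r)$, and compose it with $k_{v_j}^{-1}$. By Lemma \ref{l;step}(a), the result is a Lipschitz function $\omega_j$ on $\RR^n$ with
$$\omega_j=1\ \mbox{ on }W_{j+1},\qquad \omega_j=0\ \mbox{ outside }W_j,\qquad \int|\nabla\omega_j|^n\leq CK.$$
The gradients vanish almost everywhere outside the disjoint sets $W_j\setminus W_{j+1}$. Hence $\omega=(\omega_1+\cdots+\omega_m)/m$ satisfies $\int|\nabla\omega|^n\leq CKm^{1-n}$. But $\omega=1$ on $B$ and $\omega=0$ on $\HH^-$. For large $m$, this contradicts the Poincar\'e inequality on a fixed ball which contains $B$ and meets $\HH^-$.
\end{proof}

Fix $\gamma\in G$. For a finite subtree $\cS$ containing $o$ and $\gamma^{-1}o$, consider the quasiconformal homeomorphism
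$$R_\cS=f_{\gamma\cS}\circ\gamma\circ f_\cS^{-1}.$$
Since $\gamma P_v^\cS=P_{\gamma v}^{\gamma\cS}$, it follows from \eqref{e;agree} that
$$R_\cS=k_{\gamma v}\circ\big(\gamma_{\gamma v}^{-1}\,\gamma\,\gamma_v\big)\circ k_v^{-1}\quad\mbox{on }f_\cS(P_v^\cS).$$
The middle factor fixes $o$. It therefore belongs to $F$ and is a M\"obius transformation. If $v\neq o$, then $k_v$ is used here only on $\gamma_v^{-1}P_v^\cS\subset\ov{T^*}$. There its linear dilatation is at most $\Theta$ almost everywhere, by Lemmas \ref{l;step}(a) and \ref{l;tau}(b). If $v=o$, then $k_v$ is the identity. The same applies to $k_{\gamma v}$. Two quasiconformal maps which agree on a measurable set have the same differential almost everywhere on it. The finitely many sets $f_\cS(P_v^\cS)$ cover $S^n$, so the linear dilatation of $R_\cS$ is at most $\Theta^2$ almost everywhere. Thus $R_\cS$ is $K$-quasiconformal.

Let $\cS$ run through an increasing sequence of finite subtrees which exhausts $\cT$. For $p\in P_v$, we have $R_\cS(\Phi(p))=\Phi(\gamma p)$ as soon as $v\in\cS$. By Lemma \ref{l;dense} and Proposition \ref{p;normal}, the maps $R_\cS$ converge to a $K$-quasiconformal homeomorphism $\hat\gamma$ with
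$$\hat\gamma\circ\Phi=\Phi\circ\gamma\quad\mbox{on }\mathcal X.$$
Since $\Phi(\mathcal X)$ is dense, this relation determines $\hat\gamma$, and $\gamma\mapsto\hat\gamma$ is a homomorphism.

Recall that $\Phi$ is the identity on $\HH^-\subset P_o$. If $\gamma\in F$, then $\hat\gamma=\gamma$ on $\HH^-$. If $\gamma\notin F$, then $\gamma\HH^-\subset P_{\gamma o}\subset\ov{T_{\gamma o}}\subset\ov\HH$ is disjoint from $\HH^-$. Since $\Phi$ is injective, $\hat\gamma\,\HH^-$ is also disjoint from $\HH^-$. In particular, the new action is faithful. This proves Proposition \ref{p;comb}, and with it Theorem \ref{t;main}. \qed


\end{document}
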